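# Spectra of the Γ-invariant of injective uniform modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Trlifaj proved that every possible value of the Γ-invariant is taken by a strongly uniform module with trivial endomorphism ring. They asked whether prescribed values can be realized by injective modules. We answer this in the affirmative, in ZFC, while keeping the endomorphism ring trivial. For any field $F$, any regular uncountable cardinal $\kappa$ and any value $i$, we construct a Σ-injective strongly uniform module of dimension $\kappa$, over an $F$-algebra which is a right Ore domain, such that each nonzero submodule has Γ-invariant $i$ and endomorphism ring $F$. Applications are given to lattices of right ideals and to Ziegler spectra.

---

Let $\kappa$ be a regular uncountable cardinal, and let $B(\kappa)$ be the power set of $\kappa$ modulo the non-stationary sets. A Γ-invariant is an element of $B(\kappa)$ recording where a filtration of length $\kappa$ fails to split. Such invariants go back to Eklof's work on almost free groups (see [EM]). They were carried over to strongly uniform modules in [T1], and to strongly dense lattices in [ET].

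Uniform modules are the nonzero submodules of indecomposable injective modules. So the realization problem comes in two forms:

(1) Which $i\in B(\kappa)$ are Γ-invariants of strongly uniform modules of dimension $\kappa$?

(2) Which $i\in B(\kappa)$ are Γ-invariants of *injective* strongly uniform modules of dimension $\kappa$?

The answer to (1) is that all values occur. For $\kappa=\aleph_1$, this was shown in [T2] using results of Goodearl and Wehrung [GW]. Shelah and Trlifaj [ST, Theorem 2.7] proved it for all $\kappa$, by modules whose endomorphism ring is a prescribed field $F$. Růžička [R] then realized all values over locally matricial algebras.

Problem (2) was posed in [ST, §4], and to our knowledge it has remained open. One cannot simply pass to injective hulls, since the Γ-invariant of a module gives only a lower bound for that of its hull. Accordingly, [ST, Theorem 4.3] treats injective modules only for a modified invariant, $\Gamma^*$.

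We solve (2) by showing that the modules in [ST, Theorem 2.7] can be taken injective, and even Σ-injective (all direct sums of copies of the module are injective):

**Theorem 3.9.** *Let $F$ be a field and $\lambda$ an uncountable cardinal. There is an $F$-algebra $R$ with the following property. For each regular uncountable $\kappa\le\lambda$ and each $i\in B(\kappa)$, there is a Σ-injective strongly uniform $R$-module $L$ of dimension $\kappa$ with*
$$\Gamma(L)=i\qquad\text{and}\qquad \operatorname{End}_R(L)=F.$$
*The same two equalities hold for every nonzero submodule of $L$.*

The module is a division algebra $Q$, acted on by a ring of skew differential operators. Making a differential field into an injective module in this way is an idea of Cozzens [Cz]; see [JLL] for skew derivations of division rings. We build $Q$ from Cohn's free fields [C1], [C2]. As in [ST], complements are supplied by new generators. The coding of $i$ by a Boolean algebra of intervals is in the spirit of the lattice constructions of [ET].

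Section 1 recalls the definitions and compares the invariant of a module with those of its submodules. The division algebra is constructed in Section 2, and Theorem 3.9 is proved in Section 3. Section 4 concerns right ideal lattices and Ziegler spectra.

## 1. Strongly uniform modules

Rings have a unit, and modules are unitary right modules. Each ordinal is identified with the set of smaller ordinals. The class of $T\subseteq\kappa$ in $B(\kappa)$ is denoted by $\bar T$.

**Definition 1.1** ([T1], [ST, §1]). A *c.d.c.* of length $\kappa$ in a module $U$ is a strictly decreasing sequence $\mathcal U=(U_\alpha\mid\alpha<\kappa)$ of nonzero submodules such that

- $U_0=U$, and $U_\alpha=\bigcap_{\beta<\alpha}U_\beta$ for limit $\alpha$;
- each nonzero submodule of $U$ contains some $U_\alpha$.

A module with a c.d.c. is *strongly uniform*, and the least length of a c.d.c. is its *dimension*.

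For $\alpha<\beta$, the submodule $U_\alpha$ is *complemented over* $U_\beta$ if $U_\alpha/U_\beta$ is a direct summand of $U/U_\beta$. If the dimension $\kappa$ is regular and uncountable, put
$$E_{\mathcal U}=\{\alpha<\kappa\mid U_\alpha\text{ is not complemented over }U_\beta\text{ for some }\beta>\alpha\}$$
and $\Gamma(U)=\overline{E_{\mathcal U}}$. This class is independent of $\mathcal U$ by [ET, Lemma 1.8].

If $U$ has a c.d.c. of regular length $\kappa$, then its dimension is $\kappa$. Indeed, any family of fewer than $\kappa$ nonzero submodules contains a common $U_\alpha$, so it is not cofinal.

**Lemma 1.2.** *Let $\mathcal U$ be a c.d.c. of regular uncountable length $\kappa$ in $U$, and let $0\ne V\subseteq U$. Then $V$ is strongly uniform of dimension $\kappa$, and $\Gamma(V)\le\Gamma(U)$. If $\kappa\setminus E_{\mathcal U}$ is unbounded, then $\Gamma(V)=\Gamma(U)$.*

*Proof.* Choose $\gamma$ with $U_\gamma\subseteq V$. Then $V,U_{\gamma+1},U_{\gamma+2},\dots$ is a c.d.c. in $V$ whose $\alpha$-th term is $U_\alpha$ for all large $\alpha$. Let $\gamma<\alpha<\beta$. If $U_\alpha/U_\beta$ is a summand of $U/U_\beta$, it is a summand of $V/U_\beta$. This gives the inequality.

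Under the last hypothesis, we can take $\gamma\notin E_{\mathcal U}$. If $U_\alpha/U_\beta$ is a summand of $V/U_\beta$, then it is a summand of $U_\gamma/U_\beta$, which in turn is a summand of $U/U_\beta$. ∎

## 2. Skew differential fields

Fix a field $F$. A *division algebra* is a division ring containing $F$ in its center. Unadorned tensor products are over $F$.

For a division algebra $K$ and a set $X$, let $K\langle X\rangle$ be the coproduct over $F$ of $K$ and the free algebra $F\langle X\rangle$. Its homogeneous component of degree $n$ is $K\otimes(FX\otimes K)^{\otimes n}$.

We use two facts about free ideal rings (firs). Recall that an $n\times n$ matrix is *full* if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix.

**(F1)** ([C2, §§7.2, 7.5].) A fir $A$ embeds in its universal field of fractions $\mathcal F(A)$. This is a division ring, obtained from $A$ by universally inverting all full matrices. Every homomorphism from $A$ to a division ring extends to a local subring of $\mathcal F(A)$ containing $A$, in such a way that the kernel of the extension is the maximal ideal.

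**(F2)** ([C1, §§5.3, 5.4].) The ring $K\langle X\rangle$ is a fir. If $K_0$ is a common division subring of division rings $K_1$ and $K_2$, then the coproduct $K_1*_{K_0}K_2$ is a fir, and multiplication embeds $K_1\otimes_{K_0}K_2$ in it.

Write $K(X)=\mathcal F(K\langle X\rangle)$. The following consequence is standard.

**Lemma 2.1.** *Let $K_0\subseteq K$ be division algebras, and let $X',X''$ be disjoint subsets of $X$. Then $K(X')$ and $K_0(X'')$ embed naturally in $K(X)$, and so do*

(i) *the ring $K(X')\langle X\setminus X'\rangle$;*

(ii) *the tensor product $K(X')\otimes_{K_0}K_0(X'')$, by multiplication.*

*Proof.* Suppose that a universal localization $A_\Sigma$ of a fir $A$ embeds in a division ring $\Phi$. Take a local subring $A'\subseteq\mathcal F(A)$ and a map $A'\to\Phi$ as in (F1). The matrices in $\Sigma$ are invertible over $\Phi$, hence over $A'$. So the embedding $A_\Sigma\to\Phi$ factors through $A'$, and $A_\Sigma$ embeds in $\mathcal F(A)$.

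For (i), apply this to $A=K\langle X\rangle$, inverting the full matrices over $K\langle X'\rangle$. The localization is the fir $K(X')\langle X\setminus X'\rangle$.

By (i), we may assume in (ii) that $X=X'\cup X''$. Then $A=K\langle X'\rangle*_{K_0}K_0\langle X''\rangle$. Inverting the full matrices over each factor gives $K(X')*_{K_0}K_0(X'')$, and (F2) applies. ∎

**Definition 2.2.** A *skew differential field* is a division algebra $K$ with an $F$-algebra endomorphism $\sigma$ and an $F$-linear map $\partial\colon K\to K$ satisfying
$$\partial(ab)=\partial(a)\sigma(b)+a\,\partial(b).$$
Equivalently, $a\mapsto\left(\begin{smallmatrix}a&\partial a\\0&\sigma a\end{smallmatrix}\right)$ is an $F$-algebra homomorphism. The elements of $\operatorname{Ker}\partial$ are the *constants*.

Let $D_K=\bigoplus_{n<\omega}t^nK$ be the skew polynomial ring with $at=t\sigma(a)+\partial(a)$. By the division algorithm, $D_K$ is a principal right ideal domain. So its divisible modules are injective.

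The space $K$ is a simple $D_K$-module: $K$ acts by right multiplication, and $x\cdot t=\partial x$. Left multiplication by a constant is $D_K$-linear.

Let $\mathcal W$ be the set of all words in $\sigma$ and $\partial$, including the empty word. Words act on $K$ by composition. For each $w\in\mathcal W$,
$$w(ab)\text{ is a finite sum of terms }w'(a)w''(b)\text{ with }w',w''\in\mathcal W.\tag{$*$}$$

The next lemma solves linear equations and adjoins free elements without creating new constants. It holds in every characteristic.

**Lemma 2.3.** *Let $K$ be a skew differential field with constants $F$, and let $I$ be a set. There is a skew differential field $K'$ extending $K$, of cardinality at most $|K|+|I|+\aleph_0$, such that*

(i) *for all $0\neq d\in D_K$ and $b\in K$, the equation $x\cdot d=b$ has a solution in $K'$;*

(ii) *there are $y_j\in K'$ $(j\in I)$ such that the elements $w(y_j)$ $(w\in\mathcal W,\ j\in I)$ are distinct and form a set $Y$ which generates, together with $K$, a copy of $K\langle Y\rangle$;*

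(iii) *the constants of $K'$ are just the elements of $F$.*

*Proof.* Let $N$ be the injective hull of the $D_K$-module $K$. Closing $K$ under division inside $N$ shows that $|N|\le|K|+\aleph_0$. Extend $\{1\}$ to a right $K$-basis $\{1\}\cup X_0$ of $N$. Introduce disjoint sets of new symbols
$$X_1=\{\sigma x\mid x\in X_0\}\cup\{y_j\mid j\in I\},\qquad X_{n+1}=\{\sigma x,\partial x\mid x\in X_n\}\quad(n\ge1).$$
Put $X=\bigcup_nX_n$ and $K'=K(X)$. Identify $N$ with $K+\sum_{x\in X_0}xK\subseteq K'$. For $x\in X_0$, define $\partial x=x\cdot t\in N$.

Now $\sigma$ and $\partial$ are given on $K\cup X$. They determine a homomorphism from $K\langle X\rangle$ to the upper triangular $2\times2$ matrices over $K'$. Its second diagonal entry is an isomorphism onto $\sigma(K)\langle\sigma X\rangle$, which extends to an endomorphism $\sigma$ of $K'$ by Lemma 2.1. Hence full matrices are sent to block triangular matrices with invertible diagonal blocks. By (F1), the homomorphism extends to $K'$.

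This makes $K'$ a skew differential field with $N$ as a $D_K$-submodule. The cardinality bound, (i) and (ii) follow.

For (iii), let $C$ be the set of constants of $K'$, and let $c\in C$. Put $L_n=K(X_0\cup\dots\cup X_n)$, so $K'=\bigcup_nL_n$.

*Step 1: $c\in L_0$.* Assume $c\in L_n$ with $n\ge1$. We show that $c\in L_{n-1}$.

Let $L^+=K(X_0\cup\dots\cup X_n\cup\sigma X_n)$. Then $\sigma L_n\subseteq L^+$ and $\partial L_{n-1}\subseteq L_n\subseteq L^+$. On the $L_n$-bimodule $\Omega=L_n\otimes FX_n\otimes L_n$, define
$$\begin{aligned}
\varphi(a\otimes x\otimes b)&=a\,(\partial x)\,\sigma(b)\in K',\\
\psi(a\otimes x\otimes b)&=ax\otimes b-a\otimes xb\in L_n\otimes_{L_{n-1}}L_n.
\end{aligned}$$
By Lemma 2.1(i), $L^+\langle\partial X_n\rangle$ embeds in $K'$. So $\varphi$ is injective and $\varphi(\Omega)\cap L^+=0$.

Consider the elements $a\in L_n$ for which some $\omega_a\in\Omega$ satisfies
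$$\partial a-\varphi(\omega_a)\in L^+\quad\text{and}\quad \psi(\omega_a)=a\otimes1-1\otimes a .$$
These include the elements of $L_{n-1}$, with $\omega_a=0$, and those of $X_n$, with $\omega_x=1\otimes x\otimes1$. They form a division subring: take
$$\omega_{a-b}=\omega_a-\omega_b,\qquad\omega_{ab}=\omega_ab+a\omega_b,\qquad\omega_{a^{-1}}=-a^{-1}\omega_aa^{-1}.$$
So $\omega_c$ exists. Since $\partial c=0$, we get $\omega_c=0$. Thus $c\otimes1=1\otimes c$ in $L_n\otimes_{L_{n-1}}L_n$, which means that $c\in L_{n-1}$.

*Step 2: the multiplication map $\mu\colon C\otimes N\to K'$ is injective.* The map $\mu$ is $D_K$-linear, and $C\otimes K$ is a semisimple essential submodule of its domain. So if $\operatorname{Ker}\mu\neq0$, then $\operatorname{Ker}\mu$ contains a copy of the simple module $K$ lying in $C\otimes K$.

In this copy, the element corresponding to $1$ is killed by $t$. As $K$ has constants $F$, that element is $c'\otimes1$ for some $0\neq c'\in C$. But $\mu(c'\otimes1)=c'\ne0$, a contradiction.

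*Step 3: a minimal linear system for $c$.* We use the usual linearization of rational expressions. Consider all elements $vZ^{-1}h$, where $v$ is a row and $h$ a column over $K$, and $Z$ is a matrix with entries in $N$ which is invertible over $L_0$.

These elements include each $a\in N$, by means of the matrix $\left(\begin{smallmatrix}1&-a\\0&1\end{smallmatrix}\right)$. They are closed under sums, products and inverses, by means of
$$\begin{pmatrix}Z&0\\0&Z'\end{pmatrix},\qquad\begin{pmatrix}Z&-hv'\\0&Z'\end{pmatrix},\qquad\begin{pmatrix}Z&h\\v&0\end{pmatrix},$$
respectively. So they exhaust $L_0$.

In particular, we can write
$$c=c_0+vZ^{-1}h,$$
where $c_0$ and all entries of $v,Z,h$ now lie in $N$, and $Z$ is an $m\times m$ matrix invertible over $L_0$. Choose such an expression with $m\ge0$ least, and put $p=Z^{-1}h$.

We claim that $1,p_1,\dots,p_m$ are left linearly independent over $K$. Otherwise, the last entry of $Gp$ lies in $K$ for some $G\in\mathrm{GL}_m(K)$. Replacing $v,Z$ by $vG^{-1},ZG^{-1}$, we may assume that $p_m\in K$.

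Write $Z=(Z_1\mid z)$, where $z$ is the last column. Let $v',p'$ be $v,p$ with the last entry deleted. Then $Z_1p'=h-zp_m$ has entries in $N$, and some $m-1$ rows of $Z_1$ form an invertible matrix. Since $c=(c_0+v_mp_m)+v'p'$, these rows give an expression of size $m-1$. This contradiction proves the claim.

*Step 4: $c\in F$.* Put $u=vZ^{-1}$. Applying $\partial$ to $Zp=h$ and to $c=c_0+vp$ gives
$$0=\partial c=(\partial c_0+u\,\partial h)+(\partial v-u\,\partial Z)\,\sigma p .$$
All entries in the two brackets belong to $L_0$.

By Step 3, the elements $1,\sigma p_1,\dots,\sigma p_m$ of $\sigma(K)(\sigma X_0)$ are left independent over $\sigma(K)$. By Lemma 2.1(ii), they are left independent over $L_0=K(X_0)$. Hence $\partial v=u\,\partial Z$. Applying $\partial$ to $uZ=v$ now yields $\partial u\cdot\sigma Z=0$. As $\sigma Z$ is invertible, the entries of $u$ are constants.

By Step 2, the equations $\sum_ju_j\otimes Z_{jk}=1\otimes v_k$ hold in $C\otimes N$. Take an $F$-linear map $\rho\colon C\to F$ with $\rho(1)=1$. Applying $\rho\otimes1$ gives $\rho(u)Z=v$, so $u=\rho(u)$ has entries in $F$.

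Therefore $c=c_0+uh\in N$. By Step 2 again, $c\otimes1=1\otimes c$ in $C\otimes N$, whence $c=\rho(c)\in F$. ∎

**Proposition 2.4.** *Let $\kappa$ be a regular uncountable cardinal and $\mathcal B$ a set of cardinality $\kappa$. There is a continuous increasing chain $(Q_\xi\mid\xi<\kappa)$ of skew differential fields, with $Q_0=F$ and with union $Q$ of cardinality $\kappa+|F|$, such that*

(i) *$Q$ has constants $F$, and is a divisible $D_Q$-module;*

(ii) *for each $\xi$, some set $Y_\xi\subseteq Q_{\xi+1}$ generates, together with $Q_\xi$, a copy of $Q_\xi\langle Y_\xi\rangle$;*

(iii) *the elements $y\in Y_\xi$ carry labels $(J_y,z_y)\in\mathcal B\times Q_\xi$ with the following property: for each $(J,z)\in\mathcal B\times Q_\xi$ there is a $y$ such that, for all $w\in\mathcal W$, the element $w(y)$ lies in $Y_\xi$ and has label $(J,w(z))$.*

*Proof.* Start with $F$, $\sigma=\mathrm{id}$ and $\partial=0$, and take unions at limit stages. Obtain $Q_{\xi+1}$ from Lemma 2.3 with $K=Q_\xi$ and $I=\mathcal B\times Q_\xi$. Give $w(y_{(J,z)})$ the label $(J,w(z))$. An equation $x\cdot d=b$ over $Q$ with $d\ne0$ has all its coefficients in some $Q_\xi$, so it is solved in $Q_{\xi+1}$. ∎

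## 3. Fullness of the κ-spectra for injective modules

Fix a regular uncountable cardinal $\kappa$ and $i\in B(\kappa)$. For $\xi<\kappa$, put $\beta_\xi=\omega\cdot(\xi+1)$. The ordinals $\omega\cdot\gamma$ with $\gamma$ a nonzero limit form a closed unbounded set containing no $\beta_\xi$. Choose a subset $T$ of this set with $\bar T=i$.

Let $\mathcal B$ be the Boolean algebra of subsets of $\kappa$ generated by the singletons and by the limit ordinals $\alpha<\kappa$ with $\alpha\notin T$, viewed as initial segments. Then $|\mathcal B|=\kappa$, and $\beta_\xi\in\mathcal B$ for all $\xi$.

Let $\alpha\in T$. For each $J\in\mathcal B$ there is $\alpha'<\alpha$ such that $J\cap[\alpha',\alpha+\omega)$ is finite or cofinite in $[\alpha',\alpha+\omega)$. Indeed, this holds for the generators and is preserved by Boolean operations. It fails for $J=\alpha$, so $\alpha\notin\mathcal B$. Thus $\{\alpha<\kappa\mid\alpha\notin\mathcal B\}$ agrees with $T$ on the limit ordinals, and
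$$\overline{\{\alpha<\kappa\mid\alpha\notin\mathcal B\}}=i.\tag{$**$}$$

A function on a member of $\mathcal B$ is called *simple* if it has finitely many values, each taken on a set in $\mathcal B$. Apply Proposition 2.4 to $\mathcal B$, and put $Q_\kappa=Q$.

**Definition 3.1.** Let $\xi\le\kappa$, and let $M$ be a right $Q_\xi$-space. A *grading* of $M$ is a decomposition $M=\bigoplus_{\delta<\kappa}M_\delta$ into $F$-subspaces. For $J\subseteq\kappa$, put $M[J]=\bigoplus_{\delta\in J}M_\delta$, and let $p_J$ be the projection onto $M[J]$. The grading is *$\xi$-admissible* if

(a) $M_0Q_\eta\subseteq M[\beta_\eta]$ for all $\eta\le\xi$ with $\eta<\kappa$;

(b) $my-p_{J_y}(m)z_y\in M_0$ for all $\eta<\xi$, $y\in Y_\eta$ and $m\in M[\beta_\eta]$.

Direct sums of $\xi$-admissibly graded spaces are $\xi$-admissible. In the next lemma, (a) will give cofinality of our chain, and (b) will give the required complements. Condition (iii) will exclude all other complements.

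**Lemma 3.2.** *There are gradings $Q^\varepsilon$ $(\varepsilon<\kappa)$ of the right $Q$-space $Q$, with projections $p^\varepsilon_J$, such that*

(i) *the element $1$ has degree $\varepsilon$ in $Q^\varepsilon$;*

(ii) *each $Q^\varepsilon$ is $\kappa$-admissible;*

(iii) *for all $q\in Q$ and $J\in\mathcal B$, the function $\varepsilon\mapsto p^\varepsilon_J(q)$ is simple.*

*Proof.* By recursion on $\xi<\kappa$, and simultaneously for all $\varepsilon$, we define $\xi$-admissible gradings $Q^\varepsilon_\xi$ of $Q_\xi$. Each will extend the earlier ones, satisfy (i), satisfy (iii) for $q\in Q_\xi$, and also satisfy

(iv) all degrees occurring in $Q_\xi^\varepsilon$ belong to $\beta_\xi\cup\{\varepsilon\}$, and only $\varepsilon$ occurs if $\varepsilon\ge\beta_\eta$ for all $\eta<\xi$.

Put $Q^\varepsilon_0=F$ in degree $\varepsilon$. At limit stages, and finally at $\kappa$, take unions. All the conditions pass to unions, because the chain $(Q_\xi)$ is continuous.

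For the step from $\xi$ to $\xi+1$, write $K=Q_\xi$ and $A=K\langle Y_\xi\rangle$. Let $A_n$ be the component of polynomial degree $n$, and put $A_{\le n}=A_0\oplus\dots\oplus A_n$. Fix an $F$-subspace $H$, independent of $\varepsilon$, with $Q_{\xi+1}=A\oplus H$.

*Case $\varepsilon\ge\beta_\xi$.* Put all of $Q_{\xi+1}$ in degree $\varepsilon$. By (iv), this extends $Q_\xi^\varepsilon$. Conditions (a) and (b) are trivial, since no degree below $\beta_\xi$ occurs.

*Case $\varepsilon<\beta_\xi$.* By (iv), only degrees below $\beta_\xi$ occur in $Q^\varepsilon_\xi$ and in $Q^0_\xi$. We grade the right $K$-spaces $A_{\le n}$ by induction on $n$, starting from $A_0=Q^\varepsilon_\xi$. Given the grading of $A_{\le n}$, define
$$\Phi_n\colon A_n\otimes FY_\xi\otimes K\to A_{\le n+1},\qquad a\otimes y\otimes k\mapsto\bigl(ay-p^\varepsilon_{J_y}(a)z_y\bigr)k\quad(y\in Y_\xi).$$
This map is right $K$-linear. Modulo $A_{\le n}$, it is the multiplication isomorphism onto $A_{n+1}$. So it is injective, and
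$$A_{\le n+1}=A_{\le n}\oplus\operatorname{Im}\Phi_n .$$
Grade $\operatorname{Im}\Phi_n$ by giving the last tensor factor $K$ the grading $Q^0_\xi$.

As a graded right $K$-space, $A$ is now the direct sum of $Q^\varepsilon_\xi$ and copies of $Q^0_\xi$. Hence it is $\xi$-admissible, and all its degrees are below $\beta_\xi$. Since $1$ has degree $0$ in $Q^0_\xi$, the element $ay-p^\varepsilon_{J_y}(a)z_y$ has degree $0$ for all $a\in A$ and $y\in Y_\xi$.

Finally, put $H$ in degree $\beta_\xi$. Then (iv) holds, and $A$ is exactly the part of $Q^\varepsilon_{\xi+1}$ of degrees below $\beta_\xi$. Conditions (a) for $\eta\le\xi$ and (b) for $\eta<\xi$ are inherited from $A$. Condition (b) for $\eta=\xi$ was just verified. Condition (a) for $\eta=\xi+1$ holds because all degrees are below $\beta_{\xi+1}$.

It remains to check (iii). Let $J\in\mathcal B$, with characteristic function $\chi_J$, and let $q=a+h$ with $a\in A$ and $h\in H$. Then
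$$p_J^\varepsilon(q)=\begin{cases}\chi_J(\varepsilon)\,q&\text{if }\varepsilon\ge\beta_\xi,\\ p_J^\varepsilon(a)+\chi_J(\beta_\xi)\,h&\text{if }\varepsilon<\beta_\xi.\end{cases}$$
As $\beta_\xi\in\mathcal B$, it suffices to show that $\varepsilon\mapsto p^\varepsilon_J(a)$ is simple on $\beta_\xi$. We prove this for all $J\in\mathcal B$ and $a\in A_{\le n}$ by induction on $n$.

For $n=0$, it is (iii) for $Q_\xi$. For the inductive step, by linearity we need only consider $ayk$ with $a\in A_n$, $y\in Y_\xi$ and $k\in K$. Put $b_\varepsilon=p^\varepsilon_{J_y}(a)z_y\in A_{\le n}$. Then $ayk=\Phi_n(a\otimes y\otimes k)+b_\varepsilon k$, so
$$p^\varepsilon_J(ayk)=(ay-b_\varepsilon)\,p^0_J(k)+p^\varepsilon_J(b_\varepsilon k).$$
By the inductive hypothesis, $\varepsilon\mapsto b_\varepsilon$ is simple. For each of its finitely many values $b$, the function $\varepsilon\mapsto p^\varepsilon_J(bk)$ is simple as well. So the right-hand side is a simple function of $\varepsilon$. ∎

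**Definition 3.3.** Let $M=\bigoplus_{\varepsilon<\kappa}Q^\varepsilon$, a $\kappa$-admissibly graded $Q$-space. Denote by $e_\varepsilon\in M_\varepsilon$ the element $1$ of the summand $Q^\varepsilon$. For $J\subseteq\kappa$, define
$$U(J)=\{q\in Q\mid M[J]\,w(q)\subseteq M_0\text{ for all }w\in\mathcal W\}.$$
For $\alpha<\kappa$, put $U_\alpha=U([0,\alpha))$. Finally, put
$$O=U_1,\qquad R=\bigoplus_{n<\omega}t^nO\subseteq D_Q,\qquad \mathcal U=(U_\alpha\mid\alpha<\kappa).$$

Each $U(J)$ is an $F$-subspace stable under $\sigma$ and $\partial$. We have $F\subseteq O$, and $U(J)\,O\subseteq U(J)$ by $(*)$. Consequently, $O$ is a subalgebra of $Q$, $R$ is a subalgebra of $D_Q$, and each $U(J)$ is an $R$-submodule of $Q$. Moreover, $U(\emptyset)=Q$, and $J\mapsto U(J)$ takes arbitrary unions to intersections.

**Lemma 3.4.** *Let $\beta<\kappa$.*

(i) *$Q=U(\beta\setminus J)+U(\beta\cap J)$ for each $J\in\mathcal B$.*

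(ii) *If $0<\varepsilon<\beta$, then there is $y\in U(\beta\setminus\{\varepsilon\})$ with $e_\varepsilon y\notin M_0$.*

*Proof.* (i) Let $z\in Q$. Take $\xi$ with $z\in Q_\xi$ and $\beta\le\beta_\xi$. Choose $y\in Y_\xi$ for the pair $(J,z)$ as in Proposition 2.4(iii). By (b),
$$m\,w(y)-p_J(m)\,w(z)\in M_0\qquad\text{for all }m\in M[\beta],\ w\in\mathcal W.$$
Hence $y\in U(\beta\setminus J)$ and $z-y\in U(\beta\cap J)$.

(ii) Apply this with $J=\{\varepsilon\}$ and $z=1$. Then $e_\varepsilon-e_\varepsilon y\in M_0$, whereas $e_\varepsilon\notin M_0$. ∎

**Lemma 3.5.** *We have $Q_\xi U_{\beta_\xi}\subseteq O$ for each $\xi<\kappa$. The sequence $\mathcal U$ is a c.d.c. in $Q$, both over $O$ and over $R$.*

*Proof.* Let $x\in Q_\xi$ and $q\in U_{\beta_\xi}$. Since $Q_\xi$ is closed under $\sigma$ and $\partial$, condition (a) gives
$$M_0\,w'(x)\,w''(q)\subseteq M[\beta_\xi]\,w''(q)\subseteq M_0$$
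for all words $w',w''$. So $xq\in O$ by $(*)$.

In particular, $U_{\beta_\xi}\subseteq xO$ for each $0\ne x\in Q_\xi$. This proves cofinality over both rings. Continuity is immediate from the definition.

Lemma 3.4(ii), with $\varepsilon=\alpha$ and $\beta=\alpha+1$, shows that $U_\alpha\ne U_{\alpha+1}$ for $\alpha>0$. Thus $U_2$ is a nonzero proper right ideal of $O$, and so $U_1=O\ne Q=U_0$. ∎

**Proposition 3.6.** *Both over $O$ and over $R$, we have $E_{\mathcal U}=\{\alpha<\kappa\mid\alpha\notin\mathcal B\}$. Hence $\Gamma(Q_O)=\Gamma(Q_R)=i$.*

*Proof.* Let $\alpha\in\mathcal B$ and $\beta>\alpha$. The $R$-submodule $X=U(\beta\setminus\alpha)$ satisfies $U_\alpha\cap X=U_\beta$. By Lemma 3.4(i), $U_\alpha+X=Q$. So $U_\alpha$ is complemented over $U_\beta$, over either ring.

Conversely, let $\alpha>0$, and take $\beta>\alpha$ with $\beta\in\mathcal B$. Suppose that an $O$-submodule $X$ satisfies $U_\alpha\cap X=U_\beta$ and $U_\alpha+X=Q$. We will show that $\alpha\in\mathcal B$.

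Write $1=y+x$ with $y\in U_\alpha$ and $x\in X$. If $q\in U_\alpha\subseteq O$, then $q-yq=xq\in U_\alpha\cap X$. Therefore
$$U_\alpha=yO+U_\beta .$$
By Lemma 3.2(iii), the set
$$J=\{\varepsilon<\beta\mid e_\varepsilon y\in M_0\}=\{\varepsilon<\beta\mid p^\varepsilon_{\{0\}}(y)=y\}$$
belongs to $\mathcal B$. Since $y\in U_\alpha$, we have $\alpha\subseteq J$.

Suppose $\varepsilon\in J$ and $\varepsilon\ge\alpha$. Then
$$e_\varepsilon U_\alpha\subseteq M_0O+e_\varepsilon U_\beta\subseteq M_0 .$$
This contradicts Lemma 3.4(ii), because $U(\beta\setminus\{\varepsilon\})\subseteq U_\alpha$. So $\alpha=J\in\mathcal B$.

The last assertion follows from $(**)$. ∎

**Lemma 3.7.** *The ring $R$ is a right Ore domain, the module $Q_R$ is Σ-injective, and $\operatorname{End}_R(Q)=F$.*

*Proof.* Write $D=D_Q$. Finitely many elements of $D$ have all their coefficients in a single $Q_\xi$. By Lemma 3.5, right multiplication by any $0\ne c\in U_{\beta_\xi}$ takes them into $R$. Since $D$ is a right Ore domain, so is $R$.

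It also follows that $D$ is the directed union of the free left $R$-modules $Rc^{-1}$, where $0\neq c\in O$. So $D$ is flat as a left $R$-module.

Let $P$ be a direct sum of copies of $Q$. By Proposition 2.4(i), $P$ is a divisible, hence injective, $D$-module. So the functor
$$\operatorname{Hom}_R(-,P)\cong\operatorname{Hom}_D(-\otimes_RD,P)$$
is exact, and $P_R$ is injective.

Let $f\in\operatorname{End}_R(Q)$. Given $q\in Q$, choose $0\ne c\in O$ with $qc\in O$. Then $f(q)c=f(qc)=f(1)qc$, so $f(q)=f(1)q$. Moreover,
$$\partial f(1)=f(1)\cdot t=f(1\cdot t)=0.$$
Thus $f(1)$ is a constant, that is, $f(1)\in F$. ∎

**Theorem 3.8.** *Let $F$ be a field, $\kappa$ a regular uncountable cardinal, and $i\in B(\kappa)$. There are an $F$-algebra $R$, which is a right Ore domain of cardinality $\kappa+|F|$, and a Σ-injective strongly uniform $R$-module $L$ of dimension $\kappa$, such that*
$$\Gamma(V)=i\quad\text{and}\quad\operatorname{End}_R(V)=F\qquad\text{for all }0\ne V\subseteq L.$$

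*Proof.* Take $L=Q_R$, and apply Lemma 3.5, Proposition 3.6 and Lemma 3.7. No $\beta_\xi$ lies in $E_{\mathcal U}$, so $\Gamma(V)=i$ by Lemma 1.2. By injectivity, each endomorphism of $V$ extends to $L$, and hence is a scalar. Finally, $F\subseteq O\subseteq Q$ and $O$ contains a strictly decreasing chain of length $\kappa$, so $|R|=|O|=\kappa+|F|$. ∎

To obtain one algebra for all values, we form a product, as in the proof of [ST, Theorem 2.7].

**Theorem 3.9.** *Let $F$ be a field and $\lambda$ an uncountable cardinal. There is an $F$-algebra $R$ with the following property. For each regular uncountable $\kappa\le\lambda$ and each $i\in B(\kappa)$, there is a Σ-injective strongly uniform $R$-module $L$ of dimension $\kappa$ with*
$$\Gamma(L)=i\qquad\text{and}\qquad \operatorname{End}_R(L)=F.$$
*The same two equalities hold for every nonzero submodule of $L$.*

*Proof.* Let $R_{\kappa i}$ and $L_{\kappa i}$ be given by Theorem 3.8, and put $R=\prod_{\kappa,i}R_{\kappa i}$. Restricting scalars along $R\to R_{\kappa i}$ changes neither submodules nor homomorphisms. It also preserves injectivity, since $R_{\kappa i}$ is a direct factor of $R$. ∎

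## 4. Right ideal lattices and Ziegler spectra

Over a commutative ring, or a ring with right Krull dimension, every strongly uniform module of uncountable dimension $\kappa$ has Γ-invariant $\bar\kappa$ ([T1]; see [ST, Theorem 1.4(i)]). For right Ore domains, by contrast, all values already occur for the ring itself.

**Corollary 4.1.** *Let $F$ be a field, $\kappa$ a regular uncountable cardinal, and $i\in B(\kappa)$. There is an $F$-algebra $O$ which is a right Ore domain, with right quotient division ring $Q$, such that $O_O$ and its injective hull $Q_O$ are strongly uniform of dimension $\kappa$ and*
$$\Gamma(O_O)=\Gamma(Q_O)=i.$$
*In particular, the lattice of right ideals of $O$ has Γ-invariant $i$.*

*Proof.* Take $O$ from Definition 3.3. By Lemma 3.5, every element of $Q$ has the form $ac^{-1}$ with $a,c\in O$. So $O$ is a right Ore domain with quotient division ring $Q$, and $Q_O$ is the injective hull of $O_O$. Now apply Proposition 3.6 and Lemma 1.2. ∎

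In [ST, Definition 4.2], $\Gamma^*(U)$ is defined as the least of the values $\Gamma(V)$ for $0\neq V\subseteq U$, provided there is a least one. This proviso always holds.

**Proposition 4.2.** *Let $U$ be strongly uniform of regular uncountable dimension $\kappa$. Then $\Gamma^*(U)$ is defined, and $\Gamma(U)$ equals either $\Gamma^*(U)$ or $\bar\kappa$.*

*Proof.* If all nonzero submodules have invariant $\bar\kappa$, there is nothing to prove. Otherwise, let $V$ be any nonzero submodule with $\Gamma(V)\ne\bar\kappa$. The last hypothesis of Lemma 1.2 then holds for $V$. Hence
$$\Gamma(V)=\Gamma(V\cap W)\le\Gamma(W)\qquad\text{for all }0\ne W\subseteq U.$$
So $\Gamma^*(U)=\Gamma(V)$. If $\Gamma(U)\ne\bar\kappa$, we may take $V=U$. ∎

The points of the Ziegler spectrum $\operatorname{Zg}(R)$ are the isomorphism classes of indecomposable pure-injective modules. We obtain the following strengthening of [ST, Theorem 4.3], where only $\Gamma^*$ was prescribed.

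**Theorem 4.3.** *Let $R$ be the algebra of Theorem 3.9. For each regular uncountable $\kappa\le\lambda$ and each $i\in B(\kappa)$, there is a Σ-pure-injective point $L\in\operatorname{Zg}(R)$ which is strongly uniform of dimension $\kappa$ and satisfies*
$$\Gamma(L)=\Gamma^*(L)=i,\qquad \operatorname{End}_R(L)=F.$$

*Proof.* The modules of Theorem 3.9 are uniform and Σ-injective, hence indecomposable and Σ-pure-injective. ∎

Unlike the algebras of [R], our algebras are not von Neumann regular. For Σ-injective modules this is unavoidable. Indeed, let $L$ be Σ-injective and uniform over a von Neumann regular ring $R$. By [Fa], $R$ has the ascending chain condition on annihilators of subsets of $L$. So $R/\operatorname{Ann}L$ has no infinite set of orthogonal idempotents, and is therefore semisimple. Hence $L$ is simple. We do not know whether every $i\in B(\kappa)$ is the Γ-invariant of an injective module over a von Neumann regular ring.
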